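\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}
\def\BC{{\mathbb C}}
\def\BD{{\mathbb D}}
\def\BT{{\mathbb T}}
\def\cA{{\cal A}}
\def\cP{{\cal P}}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\ov{\overline}

\title{Lossless polynomials and the inverse $SU(2)$ nonlinear Fourier
transform: error bound and stable recovery without outerness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector polynomial of degree $n$ whose length on the unit circle equals one
up to $\ve$ is shown to lie within $Cn^{3/4}\ve^{1/6}$ of a lossless
polynomial of degree at most $n$. A backward stable solution of the inverse
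problem for the corresponding recurrence is obtained for arbitrary data.
Accuracy $\eta$ is reached with $O(\log(n/\eta))$ bits, in time polynomial in
$n$ and $1/\eta$. No outerness or gap condition is imposed.
\end{abstract}

{\bf MSC2020: 65G50, 42C05, 47B35, 30H10}

{\it Keywords: lossless polynomial, nonlinear Fourier transform, inverse
problem, layer stripping, \L ojasiewicz inequality, Hankel form}

\section{Introduction}\label{intro}
The recurrence
\begin{equation}\label{1.1}
v_k(z)=B_k(z)v_{k-1}(z),\qquad B_k(z)=I_m-P_k+zP_k\qquad(1\le k\le n)
\end{equation}
is the unitary counterpart of the Szeg\H{o} recurrence and the standard lattice
model of an orthogonal filter bank \cite{Va}. Here $m\ge2$, $v_0\in\BC^m$ is a
unit vector, and the $P_k$ are orthogonal projections of rank one. The solution
$v=v_n$ is a polynomial of degree at most $n$, and it is {\it lossless}:
\begin{equation}\label{1.2}
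|v(z)|=1\qquad(|z|=1).
\end{equation}
Every lossless polynomial of degree at most $n$ arises in this way. For $m=2$,
up to normalization, (\ref{1.1}) is the $SU(2)$ nonlinear Fourier transform of
a finite sequence \cite{Ts} and also the circuit of generalized quantum signal
processing \cite{MW} (see \cite{AMT, La, NSYL} for the correspondence). In this
paper we treat the inverse problem: to find $v_0,P_1,\dots,P_n$ when $v$ is
known with limited precision.

For exact data the factors $B_n,\dots,B_1$ are removed one at a time. This
{\it layer stripping} relies on the orthogonality of the two extreme
coefficients of $v$, and it is sensitive to errors when they are small. Haah's
analysis \cite{Ha} requires $O(n\log(n/\eta))$ bits for accuracy $\eta$. Chao,
Ding, Gily\'en, Huang and Szegedy \cite{CDG} proposed a method which works well
in double precision, without a proof of stability. Provably stable methods for
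$m=2$ were found by Alexis, Lin, Mnatsakanyan, Thiele and Wang \cite{ALM}, by Ni
and Ying \cite{NY1, NY2}, and by Ni, Sarkar, Ying and Lin \cite{NSYL}. They
assume that one entry of $v$ is outer, and their bounds depend on the gap
between $1$ and the maximal modulus of the other entry. Outerness can be
arranged when only one entry is prescribed, but not when the whole of $v$ is
given. The question whether stability belongs to the inverse problem itself or
only to particular algorithms is raised in \cite{NSYL} and studied there for
outer data. The same paper exhibits non-outer data on which layer stripping
fails, and proves that the inverse map is not uniformly continuous. For general
data one should therefore ask for {\it backward} stability, that is, for
parameters which reproduce $v$.

A geometric question underlies this one. If (\ref{1.2}) holds up to $\ve$, how
far is $v$ from the lossless polynomials of the same degree? The general
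\L ojasiewicz inequality gives a bound $C(n)\ve^{\theta(n)}$, in which the
guaranteed exponent is exponentially small in $n$ (see, for instance,
\cite{KS}). Numerical methods for the analogous matrix problem, where the
degree is in general increased, are discussed in \cite{WSM}.

We answer both questions. In Section \ref{bound} we prove that the distance, in
the uniform norm, is at most
\begin{equation}\label{1.3}
C\,n^{3/4}\ve^{\kappa},\qquad \kappa=\frac{2m-3}{4m-2}\ \ge\ \frac16,
\end{equation}
where $C$ depends only on $m$. The exponent cannot exceed $1/2$, and no such
bound holds for $m=1$. In Section \ref{inverse} we show that, for every
lossless $v$, a recurrence (\ref{1.1}) of the same length $n$ which reproduces
$v$ up to $\eta$ can be computed from $O(\log(n/\eta))$ bits of each
coefficient. All intermediate numbers have that length too. The running time is
polynomial in $n$ and $1/\eta$; we do not obtain polynomial dependence on
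$\log(1/\eta)$.

Both results rest on a procedure, given in Section \ref{reduction}, which makes
the error in (\ref{1.2}) as small as we wish at a fixed cost in distance. We
complexify (\ref{1.2}), deform the resulting quadratic equation along a path,
and follow points at which a penalty function has no strongly negative
curvature. At such points a certain Hankel form is bounded. The determinant of
its matrix coefficient is computed explicitly in Section \ref{aux}, and this
controls the growth of the penalty. Testing second order conditions on syzygies
is the idea used by Legat, Yuan and Parrilo \cite{LYP} to exclude spurious local
minima for univariate sums of squares; their theorem gives no bound on the
distance. Our $\ov\partial$-estimate adapts the method of H\"ormander \cite{Ho}
and Wolff for the corona problem (see \cite[Ch.~VIII]{Ga}). Descent along
directions of negative curvature is standard in optimization (see, for
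instance, \cite{NP}).

\section{Preliminaries}\label{prel}
We denote by $\BD$ and $\BT$ the open unit disc and the unit circle, by $dA$
the area measure, and by $|\cdot|$ the Euclidean norm. The norms
$\|\cdot\|_\infty$ and $\|\cdot\|_2$ are taken on $\BT$, the latter with respect
to normalized arc length. The inner product $\langle\cdot,\cdot\rangle$ is
linear in its first argument. Positive constants $C,c$ depend only on $m$ and
may change from line to line.

Let $\cA$ be the algebra of functions analytic in a neighbourhood of $\ov\BD$,
and let $\cP_k$ be the space of polynomials of degree less than $k$. The
orthogonal projection of $H^2$ onto $\cP_k$ is $\Pi_k$. For polynomials $g$ of
degree at most $2n$ we often use the inequalities
\[
\|g\|_\infty\le C\sqrt n\,\|g\|_2,\qquad \|g'\|_\infty\le2n\|g\|_\infty .
\]
If $\deg g\le n$, we put $g^\sharp(z)=z^n\ov{g(1/\ov z)}$, entrywise for
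vectors.

Put $d=2m$, and for $X=(x,y)\in\BC^m\times\BC^m=\BC^d$ put
\begin{equation}\label{2.1}
q(X)=x^Ty=\tfrac12X^T\Omega X,\qquad
\Omega=\begin{bmatrix}0&I_m\\ I_m&0\end{bmatrix}.
\end{equation}
On $\BT$ we have $q(v,v^\sharp)=z^n|v|^2$, so (\ref{1.2}) means that
$q(v,v^\sharp)=z^n$. We shall let $x$ and $y$ vary independently. Finally, set
\begin{equation}\label{2.2}
p=\frac4{d-1}\le\frac43,\qquad J(f)=\iint_\BD|f|^{-p}\,dA,\qquad
\mu(f)=\min_{\ov\BD}\big(|f|+|f'|\big).
\end{equation}
The exponent in (\ref{1.3}) satisfies $2\kappa=1-p/2$.

\begin{La}\label{proj}
Let $a,\wt a\in\BC^l$, $l\ge2$, and $|a^T\wt a|\le\beta$. There is an orthogonal
projection $P$ of rank one such that $|Pa|\le\sqrt\beta$ and
$|(I-P^T)\wt a|\le\sqrt\beta$.
\end{La}
\begin{proof}
If $|\wt a|>\sqrt\beta$, take the projection onto the line spanned by
$\ov{\wt a}$. Then $P^T\wt a=\wt a$ and $|Pa|=|a^T\wt a|/|\wt a|$. Otherwise take
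any $P$ of rank one with $Pa=0$.
\end{proof}

Given $P$, introduce $B=I-P+zP$ and $\wt B=P^T+z(I-P^T)$. These matrices are
unitary on $\BT$, where $\wt B=z\ov B$, and $B^T\wt B=zI$. For a polynomial
$X=(x,y)$ of degree at most $n$, one step of layer stripping is the passage to
$X^-=(x^-,y^-)$, where
\begin{equation}\label{2.3}
Bx^-=x-Px(0),\qquad \wt By^-=y-(I-P^T)y(0).
\end{equation}
Clearly $X^-$ is a polynomial of degree at most $n$, and
\begin{equation}\label{2.4}
z\,q(X^-)=q(X-E),\qquad E=\big(Px(0),\,(I-P^T)y(0)\big).
\end{equation}
The same step gives the classical Blaschke--Potapov factorization \cite{Po},
which we need in the following form.

\begin{La}\label{fact}
Let $b$ be a Blaschke product with zeros $\alpha_1,\dots,\alpha_n$, and put
$b_j=(z-\alpha_j)/(1-\ov\alpha_jz)$. Let $w,\wt w\in\cA^l$, $l\ge2$, satisfy
$|w|=1$ and $\wt w=b\ov w$ on $\BT$. Then
\[
w=(I-Q_1+b_1Q_1)\cdots(I-Q_n+b_nQ_n)w_0,
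\]
where the $Q_j$ are orthogonal projections of rank one and $w_0$ is a constant
unit vector.
\end{La}
\begin{proof}
If $n=0$, then both $w$ and $\ov w$ extend analytically, and $w$ is constant.
Let $n>0$. Since $w^T\wt w=b$, Lemma \ref{proj} with $\beta=0$ gives $Q_1$ such
that $Q_1w(\alpha_1)=0$ and $(I-Q_1^T)\wt w(\alpha_1)=0$. The functions
$(I-Q_1+b_1^{-1}Q_1)w$ and $(Q_1^T+b_1^{-1}(I-Q_1^T))\wt w$ belong to $\cA^l$
and satisfy the hypotheses with $b/b_1$ in place of $b$. Induction completes
the proof.
\end{proof}

Next we describe division with remainder. Let $f$ be a polynomial such that
$\varphi=f-z^k$ satisfies $\|\varphi\|_\infty\le1/4$. Write
$Sg=z^{-k}(g-\Pi_kg)$, and regard $\varphi$ as a multiplication operator on
$H^2$. Put
\begin{equation}\label{2.5}
R_f=\Pi_k(I+\varphi S)^{-1}.
\end{equation}

\begin{La}\label{div}
Every $g\in H^2$ has a unique representation $g=uf+r$ with $u\in H^2$ and
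$r\in\cP_k$. Here $r=R_fg$, both $\|r\|_2$ and $\|u\|_2$ are at most
$\frac43\|g\|_2$, and $u\in\cA$ if $g\in\cA$. If $f=f_\tau$ depends smoothly on a
parameter, then
\begin{equation}\label{2.6}
\partial_\tau R_fg=-R_f(u\,\partial_\tau f).
\end{equation}
Every linear functional $\lambda$ on $\cA$ which vanishes on $f\cA$ has the form
\begin{equation}\label{2.7}
\lambda(g)=\frac1{2\pi i}\int_\BT g\Lambda\,dz,
\end{equation}
where $\Lambda$ is rational and has no poles on $\BT$.
\end{La}
\begin{proof}
Put $g_1=(I+\varphi S)^{-1}g$, $u=Sg_1$ and $r=\Pi_kg_1$. Then
$g=g_1+\varphi u=r+fu$ and $\|g_1\|_2\le\frac43\|g\|_2$. If $uf+r=0$, then
$u+S\varphi u=0$, and so $u=0$ and $r=0$. For $g\in\cA$, the function
$u=(g-r)/f$ is analytic in $\BD$ and near $\BT$. Formula (\ref{2.6}) follows by
differentiating (\ref{2.5}). Finally, $\cA/f\cA$ has dimension $k$. By
Rouch\'e's theorem $f$ has $k$ zeros in $\BD$, so the functionals (\ref{2.7})
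with $\Lambda=z^j/f$, $0\le j<k$, are linearly independent. They vanish on
$f\cA$ and therefore span its annihilator.
\end{proof}

\section{Auxiliary propositions}\label{aux}
We begin with the restriction of the form $\Omega$ to the solutions $Y$ of
$X^T\Omega Y=0$. These solutions are the directions tangent to the level set of
$q$ at $X$.

\begin{Pn}\label{frame}
Let $X$ be a $\BC^d$-valued polynomial of degree at most $n$ with
$1\le|X|\le2$ on $\BT$. There is a $d\times(d-1)$ matrix function $G$ with
entries in $\cA$ such that $X^T\Omega G=0$, $G^*G=I$ on $\BT$, and
$\Gamma=G^T\Omega G$ satisfies
\begin{equation}\label{3.1}
|\det\Gamma(z)|\ge\tfrac12|q(X(z))|\qquad(z\in\ov\BD).
\end{equation}
Moreover, $\Gamma$ is a matrix polynomial of degree at most $2n$ divided by a
scalar polynomial without zeros in $\ov\BD$.
\end{Pn}
\begin{proof}
By the Fej\'er--Riesz theorem there is a polynomial $\chi$ of degree at most
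$n$, without zeros in $\ov\BD$, such that $|\chi|=|X|$ on $\BT$. Then
$b=\chi^\sharp/\chi$ is a Blaschke product of degree $n$, and Lemma \ref{fact}
applies to
\[
w=\Omega X^\sharp/\chi,\qquad \wt w=\Omega X/\chi .
\]
Multiply the product of the $n$ matrix factors in that lemma on the right by a
constant unitary matrix with last column $w_0$. We obtain a matrix function
$\Theta=[G\ \ w]$ which is unitary on $\BT$, and $\det\Theta/b$ is a unimodular
constant. On $\BT$ we have $X^T\Omega G=\chi b\,w^*G=0$. The last assertion of
the proposition follows from the form of the factors.

The matrix $\Gamma$ is obtained from $\Sigma=\Theta^T\Omega\Theta$ by deleting
the last row and column. On $\BT$ the last row of $\Theta^{-1}$ is
$w^*=\wt w^T/b$. Hence, by Cramer's rule,
\[
\det\Gamma=(\Sigma^{-1})_{dd}\det\Sigma
=\frac{\wt w^T\Omega\wt w}{b^2}(\det\Theta)^2\det\Omega
=\zeta\,\frac{2q(X)}{\chi^2},
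\]
where $\zeta$ is a unimodular constant. This identity extends to $\ov\BD$, where
$|\chi|\le2$.
\end{proof}

The next proposition is the main estimate of the paper. We use Nehari's theorem
\cite{Ne}: if $\Phi\in L^\infty(\BT)$ and
$|\frac1{2\pi i}\int_\BT\Phi g_1g_2\,dz|\le K\|g_1\|_2\|g_2\|_2$ for all
polynomials $g_1,g_2$, then $\|\Phi-A\|_\infty\le K$ for some $A\in H^\infty$.

\begin{Pn}\label{key}
Let $X$ be as in Proposition \ref{frame}, with $|q(X)|\ge1/2$ on $\BT$, and let
$\lambda$ be a functional of the form (\ref{2.7}). Suppose that $K>0$ and
\begin{equation}\label{3.2}
|\lambda(Y_1^T\Omega Y_2)|\le K\|Y_1\|_2\|Y_2\|_2
\end{equation}
for all $Y_1,Y_2\in\cA^d$ such that $X^T\Omega Y_1=X^T\Omega Y_2=0$. Then
\begin{equation}\label{3.3}
|\lambda(g)|\le CK\sqrt n\;J(q(X))^{1/2}\,\|g\|_\infty\qquad(g\in\cA).
\end{equation}
\end{Pn}
\begin{proof}
We may assume that $J(q(X))<\infty$. Arrange the entries of $\Gamma$ in a vector
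$\gamma$. By (\ref{3.1}) we have
$|\gamma|\ge|\det\Gamma|^{1/(d-1)}\ge c|q(X)|^{1/(d-1)}$. Therefore
\begin{equation}\label{3.4}
\iint_\BD|\gamma|^{-4}dA\le CJ(q(X)),\qquad c\le|\gamma|\le C\quad\hbox{on }\BT .
\end{equation}
In particular, $\gamma$ has no zeros in $\ov\BD$, since $|z-z_0|^{-4}$ is not
integrable near $z_0$.

Apply (\ref{3.2}) to $Y_1=g_1Ge_i$ and $Y_2=g_2Ge_j$, where the $e_i$ are the
coordinate vectors. Nehari's theorem, applied to each $\Lambda\Gamma_{ij}$,
gives a vector $A$ with entries in $H^\infty$ such that $Z=\Lambda\gamma-A$
satisfies $|Z|\le CK$ a.e.\ on $\BT$. The exterior product $A\wedge\gamma$ is
bounded and analytic in $\BD$, and it equals $-Z\wedge\gamma$ on $\BT$. By the
maximum principle,
\begin{equation}\label{3.5}
|A\wedge\gamma|\le CK\quad\hbox{in }\BD .
\end{equation}

Put $\psi=\langle A,\gamma\rangle/|\gamma|^2$. On $\BT$ we have
$|\Lambda-\psi|=|\langle Z,\gamma\rangle|/|\gamma|^2\le CK$. In $\BD$ we have
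\[
\ov\partial\psi
=\frac{\langle A,\gamma'\rangle|\gamma|^2
-\langle A,\gamma\rangle\langle\gamma,\gamma'\rangle}{|\gamma|^4}
=\frac{\langle A\wedge\gamma,\,\gamma'\wedge\gamma\rangle}{|\gamma|^4}.
\]
Thus (\ref{3.5}) yields $|\ov\partial\psi|\le CK\nu^{1/2}|\gamma|^{-2}$, where
$\nu=|\gamma'\wedge\gamma|^2/|\gamma|^4$. The function $\nu$ does not change when
$\gamma$ is multiplied by a scalar analytic function. Hence
$\nu=\frac14\Delta\log|\gamma_0|^2$, where $\gamma_0$ is a vector polynomial of
degree at most $2n$, and consequently $\iint_\BD\nu\,dA\le2\pi n$.

Both $\psi$ and $\ov\partial\psi$ are bounded in $\BD$. Stokes' formula on
circles of radius tending to $1$ gives
\[
\lambda(g)=\frac1{2\pi i}\int_\BT g(\Lambda-\psi)\,dz
+\frac1\pi\iint_\BD g\,\ov\partial\psi\,dA .
\]
The first term is at most $CK\|g\|_\infty$ in modulus. The second is estimated by
the Cauchy--Schwarz inequality and (\ref{3.4}). Since $|q(X)|\le2$, we have
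$J(q(X))\ge c$, and (\ref{3.3}) follows.
\end{proof}

Notice that $p<2$ precisely because $m\ge2$. Hence $J$ is finite on polynomials
with simple zeros. It is also stable near them.

\begin{Pn}\label{stab}
There is a constant $c_1$ with the following property. Let $f,h,r$ be
polynomials of degree at most $2n$ such that $h=uf+r$ with $u\in\cA$. Suppose
that $0<s\le1$ and
\[
\|f-z^k\|_\infty\le\tfrac1{10},\quad\|h-z^k\|_\infty\le\tfrac1{10},\quad
\mu(f)\ge s,\quad\|r\|_\infty\le\sigma:=c_1(s/n)^3 .
\]
Then $\|u-1\|_\infty\le1/3$ and $J(h)\le CJ(f)$.
\end{Pn}
\begin{proof}
From $u=(h-r)/f$ we obtain $|u-1|\le1/3$ and $|u'|\le Cn$ on $\BT$, and hence in
$\BD$. Let $V=\{z\in\BD:|f|<4\sigma\}$. On $\BD\setminus V$ we have
$|h|\ge|f|/3$. On $V$ we have $|h|\le7\sigma$ and, if $c_1$ is small,
\[
|h'|\ge\tfrac23(s-4\sigma)-Cn\sigma\ge s/2 .
\]
The polynomial $h$ takes each value at most $2n$ times. Changing variables and
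using $2-p\ge2/3$, we get
\[
\iint_V|h|^{-p}dA\le\frac4{s^2}\iint_V|h|^{-p}|h'|^2dA
\le\frac{8n}{s^2}\iint_{|\zeta|\le7\sigma}|\zeta|^{-p}dA
\le\frac{Cn\sigma^{2/3}}{s^2}\le C .
\]
It remains to note that $J(f)\ge c$.
\end{proof}

In the rest of this section and in Section \ref{reduction} we make the following
assumptions. We have $1\le k\le n$, $X^0$ is a $\BC^d$-valued polynomial of
degree at most $n$, and $f_*$ is a scalar polynomial of degree at most $2n$
divisible by $z^k$. They satisfy
\begin{equation}\label{3.6}
\big\||X^0|-\sqrt2\big\|_\infty\le\tfrac1{20},\qquad
\|q(X^0)-z^k\|_\infty\le\tfrac1{20},\qquad
\|q(X^0)-f_*\|_\infty\le\ve,
\end{equation}
\begin{equation}\label{3.7}
0<\beta\le\ve,\qquad n^{3/4}\ve^\kappa\le c_0 .
\end{equation}
The small constant $c_0$ is fixed in Section \ref{reduction}. For a point
$\xi=(W,\omega_0,\omega_1)$ of the unit polydisc in $\BC^d\times\BC^2$ and for
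$0\le\tau\le1$ we put
\begin{equation}\label{3.8}
X=X^0+\ve W,\qquad
f_\tau=(1-\tau)q(X)+\tau f_*+\tau(1-\tau)\ve(\omega_0+\omega_1z).
\end{equation}
This path joins $q(X)$ to $f_*$. For small $c_0$ it satisfies
\begin{equation}\label{3.9}
\|f_\tau-z^k\|_\infty\le\tfrac1{10},\qquad
\|\partial_\tau f_\tau\|_\infty+\|\partial_\tau^2f_\tau\|_\infty\le C\ve .
\end{equation}

\begin{Pn}\label{path}
Let $s=c_2\beta^{28}n^{-26}$, where $c_2$ is small enough, and let
$\sigma=c_1(s/n)^3$. There is a point $\xi$ such that
\begin{equation}\label{3.10}
\mu(f_\tau)\ge s\quad(0\le\tau\le1-\beta),\qquad
\int_0^{1-\beta}J(f_\tau)^{1/2}d\tau\le C\ve^{-p/2}.
\end{equation}
It can be chosen in any prescribed $c\sigma$-net of the polydisc.
\end{Pn}
\begin{proof}
Choose $\xi$ uniformly at random. If $\omega$ is uniform in $\BD$, then
\begin{equation}\label{3.11}
{\mathbb E}|\zeta+t\omega|^{-a}\le C|t|^{-a}\qquad
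(\zeta,t\in\BC,\ t\ne0,\ 0<a\le3/2).
\end{equation}
We exclude three events, each of probability at most $1/4$.

First, averaging over $\omega_0$ gives
${\mathbb E}J(f_\tau)\le C(\tau(1-\tau)\ve)^{-p}$. Since $p/2<1$, Jensen's and
Markov's inequalities give the second relation in (\ref{3.10}) outside an event
of probability at most $1/4$.

Next, write $X^0=(x,y)$. Then $f_0$ equals $(x_1+\ve W_1)(y_1+\ve W_{m+1})$ plus
terms which do not contain $W_1$ or $W_{m+1}$. Applying (\ref{3.11}) twice, we
get ${\mathbb E}|f_0(z)|^{-3/2}\le C\ve^{-3}$. Outside a second event, therefore,
$\iint_\BD|f_0|^{-3/2}dA\le C\beta^{-3}$. Suppose that
$|f_0(z_0)|+|f_0'(z_0)|\le t$, where $z_0\in\ov\BD$ and $0<t\le1$. As
$|f_0''|\le Cn^2$, we have $|f_0|\le Ct$ on the part of $\BD$ where
$|z-z_0|\le\sqrt t/n$. This part has area at least $ct/n^2$, so
$t^{-1/2}n^{-2}\le C\beta^{-3}$. Thus $\mu(f_0)\ge c\beta^6n^{-4}$. By
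(\ref{3.9}) it follows that $\mu(f_\tau)\ge2s$ for
$\tau\le\tau_*:=c\beta^6n^{-5}$.

Finally, for $\tau_*\le\tau\le1-\beta$ we have
$\tau(1-\tau)\ve\ge\theta:=\tau_*\beta/2$. For fixed $z$, the map
$(\omega_0,\omega_1)\mapsto(\omega_0+\omega_1z,\omega_1)$ preserves volume. Hence
the probability that $|f_\tau(z)|+|f'_\tau(z)|\le3s$ is at most $C(s/\theta)^4$.
The function $|f_\tau(z)|+|f_\tau'(z)|$ is Lipschitz in $(z,\tau)$ with constant
$Cn^2$. Take a $csn^{-2}$-net in $\ov\BD\times[\tau_*,1-\beta]$ with at most
$C(n^2/s)^3$ points. We see that $\mu(f_\tau)\ge2s$ on $[\tau_*,1-\beta]$, except
with probability $Cn^6s\theta^{-4}\le Cc_2\le1/4$.

So (\ref{3.10}) holds for some $\xi$, with $2s$ in place of $s$. Moving $\xi$ by
$c\sigma$ changes $f_\tau$ by at most $\sigma$, and $f'_\tau$ by at most
$2n\sigma$. Then $\mu(f_\tau)\ge s$ still holds, and by Proposition \ref{stab}
with $u=1$ the integral $J(f_\tau)$ grows at most by a constant factor.
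\end{proof}

\section{Reduction of the residual}\label{reduction}
We say that a computation has {\it size} $N$ if it uses at most $N^C$ arithmetic
operations and comparisons, performed on binary numbers with at most $C\log N$
digits. In such a statement the data are understood to have that length too.
Notice that the distance in the next theorem does not depend on $\beta$.

\begin{Tm}\label{polish}
Let (\ref{3.6}) and (\ref{3.7}) hold with a sufficiently small constant $c_0$.
Then there is a polynomial $X^1$ of degree at most $n$ such that
\begin{equation}\label{4.1}
\|X^1-X^0\|_2\le Cn^{1/4}\ve^\kappa,\qquad\|\Pi_kq(X^1)\|_2\le\beta .
\end{equation}
It can be found by a deterministic computation of size $n/\beta$.
\end{Tm}
\begin{proof}
Step 1. Take $s$, $\sigma$ and $\xi$ from Proposition \ref{path}, define $X$ and
$f_\tau$ by (\ref{3.8}), and write $R_\tau$ for $R_{f_\tau}$. Regard $\cP_k^d$ as
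a real Euclidean space with the norm $\|\cdot\|_2$, and introduce
\begin{equation}\label{4.2}
F(\tau,\delta)=\|\delta\|_2^2+\sigma^{-2}\|R_\tau q(X+\delta)\|_2^2
\qquad(\delta\in\cP_k^d).
\end{equation}
Since $f_0=q(X)$, we have $F(0,0)=0$. On the ball $\|\delta\|_2\le n^{-1/2}$ we
have $\|X+\delta\|_\infty\le C$. By (\ref{2.5}) and (\ref{3.9}), the derivatives
of $F$ of order at most three are bounded on this ball by
\[
L=Cn\sigma^{-2}.
\]
Put $M=C_1\sqrt n\,\ve^{2\kappa}$. The constant $C_1\ge1$ is chosen in Step 3,
independently of $c_0$. After that, $c_0$ is chosen so that $nM\le C_1c_0^2$ is
small.

Suppose that $\tau\le1-\beta$ and $F(\tau,\delta)\le M$. Write
\[
X_\delta=X+\delta,\qquad h=q(X_\delta)=uf_\tau+r,\qquad r=R_\tau h .
\]
Then $\|\delta\|_\infty\le\sqrt{nM}$ and
$\|r\|_\infty\le\sigma\sqrt{nM}\le\sigma$. In particular, $1\le|X_\delta|\le2$ and
$|h-z^k|\le1/10$ on $\BT$. Proposition \ref{stab} gives
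\begin{equation}\label{4.3}
\|u\|_\infty\le4/3,\qquad J(h)\le CJ(f_\tau).
\end{equation}

Step 2. Suppose in addition that the Hessian of $F$ with respect to $\delta$
satisfies
\begin{equation}\label{4.4}
D^2F(\tau,\delta)[Y,Y]\ge-2\|Y\|_2^2\qquad(Y\in\cP_k^d).
\end{equation}
We claim that then
\begin{equation}\label{4.5}
|\partial_\tau F(\tau,\delta)|\le C\sqrt n\,\ve\,J(f_\tau)^{1/2}.
\end{equation}
Introduce the functional $\lambda(g)=\sigma^{-2}\langle R_\tau g,r\rangle$. It
vanishes on $f_\tau\cA$, and so it has the form (\ref{2.7}). Let ${\cal T}$ be the
complex subspace of those $Y\in\cP_k^d$ for which
$R_\tau(X_\delta^T\Omega Y)=0$. For $Y\in{\cal T}$ and $t\in\BC$ we have
$R_\tau q(X_\delta+tY)=r+t^2R_\tau q(Y)$. Hence the quadratic part of
$F(\tau,\delta+tY)$ with respect to $t$ is
\[
|t|^2\|Y\|_2^2+2\,{\rm Re}\,\big(t^2\lambda(q(Y))\big).
\]
By (\ref{4.4}) it is at least $-|t|^2\|Y\|_2^2$. The argument of $t$ is arbitrary,
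and therefore $|\lambda(q(Y))|\le\|Y\|_2^2$. Using
$2Y_1^T\Omega Y_2=q(Y_1+Y_2)-q(Y_1-Y_2)$ and rescaling $Y_1$ and $Y_2$, we obtain
\[
|\lambda(Y_1^T\Omega Y_2)|\le2\|Y_1\|_2\|Y_2\|_2\qquad(Y_1,Y_2\in{\cal T}).
\]

Now let $Y\in\cA^d$ and $X_\delta^T\Omega Y=0$. The vector $R_\tau Y$, defined
entrywise, differs from $Y$ by a multiple of $f_\tau$. It therefore belongs to
${\cal T}$, and its norm is at most $\frac43\|Y\|_2$. As $\lambda$ vanishes on
$f_\tau\cA$, condition (\ref{3.2}) holds for $X_\delta$ with $K=4$. Finally,
(\ref{2.6}) yields
\[
\partial_\tau F=-2\,{\rm Re}\,\lambda(u\,\partial_\tau f_\tau),
\]
and (\ref{4.5}) follows from (\ref{3.3}), (\ref{3.9}) and (\ref{4.3}).

Step 3. Divide $[0,1-\beta]$ by points $\tau_j=j\Delta$ into equal intervals of
length $\Delta$, where $\beta/(4L)\le\Delta\le\beta/L$. Start with $\tau=0$ and
$\delta=0$. At each point $(\tau_j,\delta)$ at least one of the following two
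moves is available.

(a) There is a unit vector $Y$ with $D^2F[Y,Y]\le-1$. By Taylor's formula, the
mean of the two values $F(\tau_j,\delta\pm Y/L)$ is at most
\[
F(\tau_j,\delta)-\frac1{2L^2}+\frac1{6L^2}=F(\tau_j,\delta)-\frac1{3L^2}.
\]
We replace $\delta$ by the better of the two points and keep $\tau_j$.

(b) Inequality (\ref{4.4}) holds. We keep $\delta$ and pass to $\tau_{j+1}$.

As long as $F\le M$, all the points involved lie in the ball of Step 1. For
$\tau_j\le\tau\le\tau_{j+1}$ we have $\|f_{\tau_j}-f_\tau\|_\infty\le\sigma$, and so
$J(f_{\tau_j})\le CJ(f_\tau)$ by Proposition \ref{stab}. According to (\ref{4.5}),
a move (b) increases $F$ by at most
\[
C\sqrt n\,\ve\int_{\tau_j}^{\tau_{j+1}}J(f_\tau)^{1/2}d\tau+L\Delta^2 .
\]
By (\ref{3.10}), the sum of these quantities over all $j$ does not exceed
\[
C\sqrt n\,\ve^{1-p/2}+\beta\le C\sqrt n\,\ve^{2\kappa}.
\]
We take $C_1$ to be at least the last constant. By induction, $F\le M$
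throughout the process. Since $F\ge0$ and the total increase is at most
$M\le1$, there are at most $3L^2$ moves (a). Thus the process reaches
$\tau=1-\beta$.

Step 4. Let $\xi$ now be any point of the polydisc, and suppose that
$F(1-\beta,\delta)\le2M$. We show that $X^1=X+\delta$ satisfies (\ref{4.1}). The
first inequality holds because $\|X^1-X^0\|_2\le C\ve+\sqrt{2M}$. For the second,
write $q(X^1)=uf_{1-\beta}+r$. Here $\|r\|_2\le\sigma$, and $\|u\|_2\le C$ by Lemma
\ref{div}. As $f_*$ is divisible by $z^k$, we get
\[
\|\Pi_kq(X^1)\|_2\le\|u(f_{1-\beta}-f_*)\|_2+\|r\|_2\le C\beta\ve+\sigma\le\beta .
\]
Together with Step 3, this proves the existence of $X^1$.

Step 5. It remains to discuss the computation. The numbers $1/\sigma$, $L$ and
$1/\Delta$ are at most $(n/\beta)^C$, and they may be taken rational with
$C\log(n/\beta)$ digits. The Neumann series in (\ref{2.5}) converges with ratio
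$1/10$. Taking $C\log(n/\beta)$ of its terms, we obtain $F$ and the entries of
its Hessian with absolute error $cn^{-1}L^{-2}$ by a computation of size
$n/\beta$.

The Hessian is a real symmetric matrix of order $2dk$ and norm at most $L$. The
conditions in (a) and (b) overlap, so it suffices to know its least eigenvalue,
and a unit vector with that Rayleigh quotient, up to $1/10$. A backward stable
symmetric eigenvalue algorithm provides them within the same size (see
\cite[Ch.~5]{De}). After a move (a) we round $\delta$ with error $cL^{-3}$. The
move then still decreases $F$ by $1/(4L^2)$, so there are at most $4L^2$ such
moves.

We do not know which $\xi$ satisfies (\ref{3.10}). Therefore we run the process
for every $\xi$ in a $c\sigma$-net of the polydisc, which has at most
$(n/\beta)^C$ points. A run is abandoned if it leaves the ball of Step 1 or makes
more than $4L^2$ moves (a). By Proposition \ref{path} and Step 3, some run ends
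with $F\le M$. Hence the completed run with the least computed final value has
$F\le2M$, and Step 4 applies to it.
\end{proof}

\section{Distance to the lossless polynomials}\label{bound}
To return from pairs $(x,y)$ to a single polynomial we use the following lemma.
For given projections $P_1,\dots,P_n$ put
\begin{equation}\label{5.1}
U_k=B_n\cdots B_{k+1},\qquad\wt U_k=\wt B_n\cdots\wt B_{k+1}\qquad(0\le k\le n),
\end{equation}
where $U_n=\wt U_n=I$. These matrices are unitary on $\BT$, and
$\wt U_k=z^{n-k}\ov{U_k}$ there.

\begin{La}\label{last}
Let $v$ be a polynomial of degree at most $n$ with
$\||v|^2-1\|_\infty\le\ve$. Let $x_0,y_0$ be polynomials such that
\[
\|U_0x_0-v\|_2\le\varrho,\qquad\|\wt U_0y_0-v^\sharp\|_2\le\varrho,\qquad
\varrho+\ve\le1/10 .
\]
Then $x_0(0)\ne0$, and $v_0=x_0(0)/|x_0(0)|$ satisfies
$\|U_0v_0-v\|_\infty\le C\sqrt n\,(\varrho+\ve)$.
\end{La}
\begin{proof}
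The second hypothesis means that $\|U_0\ov{y_0}-v\|_2\le\varrho$. Hence
$\|x_0-\ov{y_0}\|_2\le2\varrho$. The function $\ov{y_0}$ has no Fourier
coefficients with positive index, and so $\|x_0-x_0(0)\|_2\le2\varrho$. It follows
that $\|U_0x_0(0)-v\|_2\le3\varrho$ and $||x_0(0)|-1|\le3\varrho+\ve$. Thus
$\|U_0v_0-v\|_2\le6\varrho+\ve$. It remains to note that $U_0v_0-v$ is a
polynomial of degree at most $n$.
\end{proof}

\begin{Tm}\label{main}
Let $m\ge2$ and $n\ge1$. Let $v$ be a $\BC^m$-valued polynomial of degree at most
$n$ such that $\||v|^2-1\|_\infty\le\ve\le1$. Then there is a lossless
$\BC^m$-valued polynomial $\wt v$ of degree at most $n$ such that
\[
\|v-\wt v\|_\infty\le Cn^{3/4}\ve^\kappa,\qquad\kappa=\frac{2m-3}{4m-2}.
\]
\end{Tm}
\begin{proof}
The statement is trivial if $\ve=0$. It is also trivial if $n^{3/4}\ve^\kappa$
exceeds a fixed small constant, for then a constant $\wt v$ will do. In the
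remaining case (\ref{3.6}) and (\ref{3.7}) hold for $X^0=(v,v^\sharp)$, $k=n$ and
$f_*=z^n$. Apply Theorem \ref{polish}, let $\beta\to0$, and pass to a convergent
subsequence. We obtain a polynomial $X=(x,y)$ of degree at most $n$ such that
\[
\|X-X^0\|_2\le Cn^{1/4}\ve^\kappa,\qquad\Pi_nq(X)=0 .
\]
Since $x(0)^Ty(0)=0$, Lemma \ref{proj} gives a projection $P_n$ for which $E=0$
in (\ref{2.4}). Then $q(X^-)=q(X)/z$ is divisible by $z^{n-1}$. After $n$ such
steps we have $x=U_0x_0$ and $y=\wt U_0y_0$ with polynomials $x_0,y_0$. By Lemma
\ref{last}, the lossless polynomial $\wt v=U_0v_0$ has the required property.
\end{proof}

For $m=2$ the theorem says that polynomials $a,b$ of degree at most $n$ with
$\||a|^2+|b|^2-1\|_\infty\le\ve$ lie within $Cn^{3/4}\ve^{1/6}$ of an exactly
complementary pair of degree at most $n$.

\begin{Ee}
Let $n\ge2$, $0<t\le1/2$ and $v=ze_1+t(1+z^n)e_2$. Here $\ve=4t^2$. The
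coefficients of $z^0$ and $z^n$ in a lossless polynomial of degree at most $n$
are orthogonal. If $\|v-\wt v\|_\infty\le t/3$, then the inner product of these
coefficients of $\wt v$ has modulus at least $t^2(1-2/3-1/9)>0$. So the distance
from $v$ to the lossless polynomials of degree at most $n$ is at least
$\sqrt\ve/6$. Thus $\kappa$ cannot be replaced by a number greater than $1/2$.
Notice that $\kappa\to1/2$ as $m\to\infty$.
\end{Ee}

\begin{Ee}
For $m=1$ the lossless polynomials are monomials. The polynomials
\[
v(z)=z^l\sum_{j=0}^l\frac1{j!}\Big(\frac{z-z^{-1}}2\Big)^j
\]
have degree $2l$ and satisfy $\||v|^2-1\|_\infty\le C/l!$. The functions $z^{-l}v$
converge to $e^{i\sin\vartheta}$, $z=e^{i\vartheta}$, which has more than one
nonzero Fourier coefficient. Hence the distance from $v$ to the monomials stays
bounded below, and the condition $m\ge2$ in Theorem \ref{main} is necessary.
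\end{Ee}

\section{Inverse problem with finite precision}\label{inverse}
A step of layer stripping may turn a residual $\beta$ into $\sqrt\beta$. Theorem
\ref{polish} allows us to undo this loss before the next step. The errors then
add up instead of being compounded.

\begin{Tm}\label{alg}
Let $m\ge2$, $n\ge1$ and $0<\eta\le1/2$. Let $v$ be a $\BC^m$-valued polynomial of
degree at most $n$ such that
\begin{equation}\label{6.1}
\||v|^2-1\|_\infty\le\big(c_3\,\eta\,n^{-7/4}\big)^{1/\kappa},
\end{equation}
where $c_3$ is a sufficiently small constant. A deterministic computation of size
$n/\eta$ produces nonzero vectors spanning the ranges of projections
$P_1,\dots,P_n$, and a positive multiple of a unit vector $v_0$, such that the
solution of (\ref{1.1}) satisfies $\|v_n-v\|_\infty\le\eta$.
\end{Tm}
\begin{proof}
Let $\ve$ be the right-hand side of (\ref{6.1}), rounded up to a power of two. Let
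$\beta$ be the largest power of two not exceeding $c\ve^2/n$. Starting from
$X_n=(v,v^\sharp)$, we construct projections $P_n,\dots,P_1$ and polynomials
$X_k=(x_k,y_k)$ of degree at most $n$ with the following two properties. First,
\begin{equation}\label{6.2}
\|U_kx_k-v\|_2+\|\wt U_ky_k-v^\sharp\|_2\le C_2(n-k)n^{1/4}\ve^\kappa .
\end{equation}
Second, $q(X_k)$ is within $\ve$, in the uniform norm, of a known polynomial $f_*$
of degree at most $2n$ divisible by $z^k$. For $k=n$ both hold, with $f_*=z^n$.

Suppose that they hold for some $k\ge1$. The functions in (\ref{6.2}) are
polynomials of degree at most $2n$, so their uniform norms are at most
$CC_2n^{7/4}\ve^\kappa\le CC_2c_3$. On $\BT$ we have
\[
|U_k^{-1}v|=|\wt U_k^{-1}v^\sharp|=|v|,\qquad
(U_k^{-1}v)^T\,\wt U_k^{-1}v^\sharp=z^k|v|^2 .
\]
Therefore $X_k$ satisfies (\ref{3.6}) and (\ref{3.7}) if $c_3$ is small. Theorem
\ref{polish} gives $X=(x,y)$ such that
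\[
\|X-X_k\|_2\le Cn^{1/4}\ve^\kappa,\qquad\|\Pi_kq(X)\|_2\le\beta .
\]
In particular, $|x(0)^Ty(0)|\le\beta$. Choose $P_k$ by Lemma \ref{proj}. A vector
spanning its range is obtained from $x(0)$ or $y(0)$ without rounding. Define
$X^-$ by (\ref{2.3}), and let $X_{k-1}$ be $X^-$ with coefficients rounded so that
$\|X_{k-1}-X^-\|_\infty\le\beta$.

In (\ref{2.4}) we have $|E|\le\sqrt{2\beta}$. Hence
$\|\Pi_{k-1}q(X_{k-1})\|_2\le C\sqrt\beta$, and
\[
\|\Pi_{k-1}q(X_{k-1})\|_\infty\le C\sqrt{n\beta}\le\ve .
\]
So the second property holds with $f_*=q(X_{k-1})-\Pi_{k-1}q(X_{k-1})$. By
(\ref{2.3}) and unitarity, the left-hand side of (\ref{6.2}) increases by at most
\[
2\big(\|X-X_k\|_2+|E|+\beta\big)\le Cn^{1/4}\ve^\kappa .
\]
The last constant does not depend on $C_2$ or $c_3$, and we take it as $C_2$. This
completes the induction.

For $k=0$, Lemma \ref{last} gives
$\|U_0v_0-v\|_\infty\le Cn^{7/4}\ve^\kappa\le\eta$, where $v_0$ is the normalized
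vector $x_0(0)$. By (\ref{5.1}) we have $U_0v_0=v_n$. We have used $n$ computations
of size $n/\beta\le(n/\eta)^C$, and the rounding at each step prevents the length
of the numbers from growing.
\end{proof}

\begin{Cy}\label{bits}
Let $v$ be an arbitrary lossless $\BC^2$-valued polynomial of degree at most $n$,
and let $0<\eta\le1/2$. From
\[
6\log_2(1/\eta)+\tfrac{23}2\log_2n+C
\]
binary digits after the point of each coefficient of $v$, a computation of size
$n/\eta$ finds a recurrence (\ref{1.1}) of length $n$ such that
$\|v_n-v\|_\infty\le\eta$.
\end{Cy}
\begin{proof}
The truncated polynomial is within $c\eta^6n^{-21/2}$ of $v$ in the uniform norm.
Apply Theorem \ref{alg} to it, with $\kappa=1/6$ and with $\eta/2$ in place of
$\eta$.
\end{proof}

\begin{Rk}
Corollary \ref{bits} concerns the polynomial $v_n$. The computed parameters need
not be close to those which generated $v$, and they may be complex even when $v$
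has real coefficients. The power of $n/\eta$ in the running time is large, and we
make no claim of practical efficiency. We do not know whether the time can be
made polynomial in $n$ and $\log(1/\eta)$, or whether the exponent $1/6$ for
$m=2$ can be improved.
\end{Rk}

For outer data with a gap, the stronger property of forward stability was proved
earlier, with nearly linear running time, in \cite{NSYL, NY2}.

\end{document}
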